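# A short proof of Levin's generalization of the theorems of Siegel and Picard

Claude

*Autonomous unpublished manuscript*

**Abstract.** Levin proved that the complement of $r>2m\dim X$ big divisors on a projective variety $X$, at most $m$ of which meet at a point, is quasi-Mordellic and quasi-Brody hyperbolic. For ample divisors it is Mordellic and hyperbolic. We give a short proof in which one lemma of linear algebra replaces the geometric part of the known proofs. The idea is to take a smallest box of monomials whose cardinality exceeds the $2m$-th power of the dimension of its span. The proof gives an explicit exceptional set, and a degeneracy theorem that does not require bigness.

## 1. Introduction

### The theorem

Let $K$ be a number field or $\mathbb C$. Varieties are geometrically integral and may be singular. Let $X$ be a projective variety of dimension $q\ge1$ over $K$. Let $D_1,\dots,D_r$ be effective Cartier divisors on $X$, no $m+1$ of which have a common point, and put $D=\sum D_i$. Finite extensions of $K$ are harmless, so we assume that each $D_i$ is defined over $K$.

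In the arithmetic case, let $k\supset K$ be any number field. Call $R\subset (X\setminus D)(k)$ *integral* if every regular function $x$ on $X\setminus D$ maps $R$ into the ring $\mathcal O_S$ of $S$-integers of $k$, for some finite set of places $S$ depending on $x$. Sets that are $D$-integral in the sense of Weil functions have this property, because $\log|x|_v$ is at most a fixed multiple of $\lambda_{D,v}$ for almost all $v$. In the complex case, an *entire curve* is a nonconstant holomorphic map from $\mathbb C$.

**Theorem 1** (Levin [L, Theorems 6.1A and 6.1B]). *Suppose $r>2mq$.*

*(a) If every $D_i$ is big, there is a closed set $Z\subsetneq X$ that contains all but finitely many points of each integral set (arithmetic case), or every entire curve in $X\setminus D$ (complex case). That is, $X\setminus D$ is quasi-Mordellic, or quasi-Brody hyperbolic.*

*(b) If every $D_i$ is ample, one can take $Z=\emptyset$. In the complex case, $X\setminus D$ is moreover complete hyperbolic and hyperbolically imbedded in $X$.*

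### Earlier work

Corvaja and Zannier [CZ1, CZ2] introduced the underlying method for curves and surfaces. One finds a space of regular functions that has, near each point at infinity, a basis with small product. Then one applies the Subspace Theorem.

Levin takes the space $H^0(X,n\sum a_iD_i)$ with $n$ large. He first makes the $D_i$ nef, with smooth components, by resolving singularities and base loci. He chooses the $a_i$ by Lagrange multipliers so as to equalize intersection numbers. He then estimates a filtration using asymptotic Riemann–Roch, Kodaira vanishing, restriction sequences and a rearrangement inequality. The set $Z$ comes from Vojta's refinements [V1, V2] of the theorems of Schmidt and Cartan.

Autissier [A1] sharpened the estimates for spaces of sections; see [B] for an exposition on surfaces. For ample divisors in general position (so $m=q$) and $q\ge2$, his estimates give finiteness already for $r\ge2q^2$; see [HL]. If in addition $X$ is Cohen–Macaulay, he obtained the conclusion of (a) for $r\ge 2q$ [A2]. Ru and Vojta [RV] put the method into a general inequality involving asymptotic dimensions of spaces of sections. To reach Theorem 1 along these lines, one still has to choose the weights and estimate those dimensions by intersection theory.

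### What is new

We keep the Corvaja–Zannier principle and change the construction of the space. We use just one function for each divisor, and we choose the weights and the degree together by a single minimality condition (Lemma 4). The required estimate then follows with no error terms. The proof of Theorem 1 uses no resolution of singularities, intersection theory, Riemann–Roch or vanishing theorem. It does not need Vojta's refinements either.

What we prove directly is the following statement.

**Theorem 2.** *Let $Y$ be a projective variety over $K$, and let $F_1,\dots,F_r\subsetneq Y$ be closed sets, no $m+1$ of which have a common point. Let $x_i$ be a nonconstant regular function on $Y\setminus F_i$. Put $U=Y\setminus\bigcup F_i$ and $t=\operatorname{trdeg}_K K(x_1,\dots,x_r)$. Suppose $r>2mt$.*

*(i) If $K$ is a number field and $S$ is a finite set of places, the points $P\in U(K)$ with all $x_i(P)\in\mathcal O_S$ are not Zariski dense.*

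*(ii) If $K=\mathbb C$, no entire curve in $U$ is Zariski dense.*

One always has $t\le m$, so $r>2m^2$ suffices in every dimension (see the remark in §4). To my knowledge this is new.

Sections 2–4 contain the whole proof of Theorem 1. Levin adds that $r>2\lfloor\frac{m+1}2\rfloor q$ suffices in (a) when the $D_i$ have no common components. For $m=1$ this is Theorem 1. For $m\geq2$ it is contained in the next statement, which we derive from the same lemma in §5.

**Theorem 3.** *Suppose that the $D_i$ are big, that no two share an irreducible component, and that $m\ge2$ and $r>mq$. Then the conclusion of Theorem 1(a) holds.*

The bound $mq$ appears in [A1], with equality allowed, under stronger positivity assumptions. We do not treat such boundary cases, which include Levin's separate theorem on four big divisors on a surface.

### Results quoted

Besides the Hilbert polynomial and Northcott's theorem, §§2–4 use three classical results. Absolute values on a number field are normalized to satisfy the product formula. We write $\|z\|_v=\max_j|z_j|_v$ and $H(z)=\prod_v\|z\|_v$.

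**Subspace Theorem** (Schmidt, Schlickewei; see [B, §2]). *Let $S$ be a finite set of places of a number field $K$, containing the archimedean ones. For $v\in S$ let $L_{v,1},\dots,L_{v,d}$ be independent linear forms on $K^d$. For each $\varepsilon>0$, the nonzero $z\in\mathcal O_S^d$ with*
$$\prod_{v\in S}\prod_{j=1}^d|L_{v,j}(z)|_v\le H(z)^{-\varepsilon}$$
*lie in finitely many hyperplanes.*

Write $\langle u\rangle_\rho$ for the mean of a function $u$ on the circle of radius $\rho$ about $0\in\mathbb C$.

**Lemma on the logarithmic derivative** (Nevanlinna; see [H, Chapters 2–3]). *If $g\not\equiv0$ is entire and $j\ge 1$, then*
$$\langle\log^+|g^{(j)}/g|\rangle_\rho\le o\big(\langle\log^+|g|\rangle_\rho\big)+O(1)$$
*as $\rho\to\infty$ outside a set of finite measure.*

**Green's criterion** ([G]; see [La, Chapter III]). *Suppose that for every $J\subset\{1,\dots,r\}$, including $J=\emptyset$, the set $\bigcap_{j\in J}D_j\setminus\bigcup_{i\notin J}D_i$ contains no entire curve. Then $X\setminus D$ is complete hyperbolic and hyperbolically imbedded in $X$.*

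As in [L], Green's criterion is needed only for the last sentence of Theorem 1.

## 2. A smallest box of monomials

Let $K(x_1,\dots,x_r)$ be a field of transcendence degree $t$ over $K$. For $n\in\mathbb Z_{\ge0}^r$ put
$$V_n=\operatorname{span}_K\{x_1^{e_1}\cdots x_r^{e_r}:0\le e_i\le n_i\}.$$

**Lemma 4.** *Let $\mu$ be a positive integer with $r>\mu t$. There is an $n\ne0$ with the following property. Put $V=V_n$, $d=\dim V$ and*
$$W_{i,j}=\{g: g,\,gx_i,\dots,gx_i^j\in V\},$$
*so that $V=W_{i,0}\supset W_{i,1}\supset\cdots$. Then for every $i$ with $n_i>0$,*
$$s_i:=\sum_{j=1}^{\mu n_i}\dim W_{i,j}>\frac{\mu n_id}{2}.\tag{1}$$

*Proof.* Consider the condition
$$(\dim V_n)^\mu<(n_1+1)\cdots(n_r+1).\tag{2}$$
By Hilbert's theorem, the polynomials of total degree at most $ra$ in $x_1,\dots,x_r$ span a space of dimension $O(a^t)$. Since $r>\mu t$, condition (2) holds for $n=(a,\dots,a)$ with $a$ large. It fails for $n=0$. Choose $n$ satisfying (2) with $\sum n_i$ minimal.

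Fix $i$ with $n_i>0$ and put $M=\mu n_i$. Let $V'\subset V$ be the space obtained by lowering $n_i$ by one, and let $c$ be its codimension. Condition (2) fails for $V'$. Together with Bernoulli's inequality, this gives
$$\Big(\frac d{d-c}\Big)^{\mu}<1+\frac1{n_i}\le\Big(1+\frac1M\Big)^{\mu},\qquad\text{hence}\qquad c(M+1)<d.$$

Since $x_iV'\subset V$, the kernel of the linear map
$$W_{i,j}\to V/V',\qquad g\mapsto gx_i^j,$$
lies in $W_{i,j+1}$. By induction, $\dim W_{i,j}\ge d-jc$. Therefore
$$s_i\ge Md-\frac{cM(M+1)}2>\frac{Md}2.\qquad\blacksquare$$

## 3. Proof of Theorem 2

Apply Lemma 4 with $\mu=2m$. Put $N=\max n_i$ and $\varepsilon=1/(mN)$. The space $V$ consists of regular functions on $U$. It contains $1$ and some $x_i$, so $d\ge2$. Fix a basis $\varphi=(\varphi_1,\dots,\varphi_d)$ of $V$ chosen from its defining monomials, with $\varphi_1=1$.

For each $i$ with $n_i>0$, choose a basis $B_i$ of $V$ containing a basis of each $W_{i,j}$, $j\le 2mn_i$. Let $\mathcal B$ be the set of these bases.

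### The local inequality

Fix a place $v$ of $K$. In the complex case take the usual absolute value, with $K_v=\mathbb C$. We claim that
$$\min_{B\in\mathcal B}\ \prod_{g\in B}|g(P)|_v\ll\|\varphi(P)\|_v^{-\varepsilon}\qquad\text{for }P\in U(K_v).\tag{3}$$
Implied constants are independent of $P$. We drop $P$ and $v$ from the notation and put
$$y_l=\max(1,|x_l|),\qquad A=\prod_l y_l^{n_l}.$$
Then $\|\varphi\|\le A$, and $|g|\ll A$ for each fixed $g\in V$.

Each point of the compact space $Y(K_v)$ has a neighbourhood on which all but at most $m$ of the $x_l$ are bounded. So there is a constant $C$ such that, at every $P$, at most $m$ of the $y_l$ exceed $C$. Given $P$, choose $i$ with $n_i>0$ and $y_i^{n_i}$ maximal. Then
$$A\ll y_i^{mn_i}.\tag{4}$$

For $g\in B_i$, let $j(g)$ be the largest $j\le2mn_i$ with $g\in W_{i,j}$. Both $g$ and $gx_i^{j(g)}$ lie in $V$, so $|g|\ll A\,y_i^{-j(g)}$. By (1), $\sum_{g\in B_i}j(g)=s_i\ge mn_id+1$. Using (4) twice, we obtain
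$$\prod_{g\in B_i}|g|\ll A^d\,y_i^{-mn_id-1}\ll y_i^{-1}\ll A^{-\varepsilon}\le\|\varphi\|^{-\varepsilon}.$$
This proves (3).

### Integral points

We may assume that $S$ contains the archimedean places. If all $x_i(P)\in\mathcal O_S$, then $z=\varphi(P)$ lies in $\mathcal O_S^d$. As $z_1=1$, we have $H(z)=\prod_{v\in S}\|z\|_v$. By (3), for one of the finitely many families $(B_v)\in\mathcal B^S$,
$$\prod_{v\in S}\prod_{g\in B_v}|g(P)|_v\ll H(z)^{-\varepsilon}.$$
By Northcott's theorem, the left side is at most $H(z)^{-\varepsilon/2}$ for all but finitely many $z$.

Each $B_v$ is a system of $d$ independent linear forms in $z$. So, by the Subspace Theorem, the vectors $z$ lie in finitely many hyperplanes. The points $P$ therefore lie in the zero sets of finitely many nonzero elements of $V$. This proves (i).

### Entire curves

We use Cartan's Wronskian argument. Suppose $f:\mathbb C\to U$ has Zariski dense image. Composition with $f$ identifies $V$ with a $d$-dimensional space of entire functions. Put $T(\rho)=\langle\log\|\varphi\|\rangle_\rho$. For $g\in V$ we have $\langle\log^+|g|\rangle_\rho\le T(\rho)+O(1)$. As $V$ contains a nonconstant function, $T(\rho)\to\infty$.

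Let $\Delta\not\equiv0$ be the Wronskian of $\varphi_1,\dots,\varphi_d$. For each $B\in\mathcal B$ there is a constant $c_B$ with
$$\Delta=c_B\,\Lambda_B\prod_{g\in B}g,\qquad\text{where }\Lambda_B=\det\big(g^{(j)}/g\big)_{g\in B,\ 0\le j<d}.$$
By (3), $|\Delta|\,\|\varphi\|^{\varepsilon}\ll\max_B|\Lambda_B|$ outside a discrete set. Take logarithms and means. The lemma on the logarithmic derivative gives
$$\langle\log|\Delta|\rangle_\rho+\varepsilon T(\rho)\le o(T(\rho))$$
outside a set of finite measure. By Jensen's formula, the first term is bounded below for $\rho\ge1$. This contradiction proves (ii). $\blacksquare$

## 4. Proof of Theorem 1

Since $D_i$ is big, some linear system $|bD_i|$ maps $X$ birationally onto its image [Lz, §2.2]. If $D_i$ is ample, we may take this map to be an embedding. Dividing a basis of sections by the canonical section of $bD_i$ gives a morphism $\Phi_i$ from $X\setminus D_i$ to an affine space. It is injective outside a closed set $Z_i\subsetneq X$, and $Z_i=\emptyset$ in the ample case. We show that
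$$Z=Z_1\cup\dots\cup Z_r$$
has the required property. Levin restricts to subvarieties to deduce (b) from (a), and we use the same device for both parts.

Let $Y$ be either a positive-dimensional irreducible component of the Zariski closure of an integral set $R$, or the Zariski closure of an entire curve in $X\setminus D$. In the first case $R\cap Y$ is dense in $Y$, and we enlarge $K$ so that $Y$ and the points of $R$ are defined over it. In both cases $Y\not\subset D$.

Suppose $Y\not\subset Z$. Then each $\Phi_i$ is injective on a dense open subset of $Y$, so one of its coordinates $x_i$ is nonconstant on $Y$. This contradicts Theorem 2 with $F_i=Y\cap D_i$, because $t\le\dim Y\le q$. Hence $Y\subset Z$. This proves (a) and the first assertion of (b).

It remains to check Green's criterion when the $D_i$ are ample. Suppose $\bigcap_{j\in J}D_j\setminus\bigcup_{i\notin J}D_i$ contains an entire curve, with Zariski closure $Y$. At most $m-|J|$ of the sets $Y\cap D_i$, $i\notin J$, pass through any point. Each $\Phi_i$ with $i\notin J$ has a coordinate that is nonconstant on $Y$. Since
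$$r-|J|>2(m-|J|)q,$$
this again contradicts Theorem 2. $\blacksquare$

**Remark.** In Theorem 2 one has $t\le m$. Indeed, suppose that $x_1,\dots,x_{m+1}$, say, are algebraically independent. The closure of their graph in $Y\times(\mathbb P^1)^{m+1}$ then surjects onto $(\mathbb P^1)^{m+1}$. A point above $(\infty,\dots,\infty)$ gives a point of $F_1\cap\dots\cap F_{m+1}$, which is impossible.

Now let $X$ be normal, and assume only that each $D_i$ has positive Iitaka dimension. Then $X\setminus D_i$ carries a nonconstant regular function. So no integral set or entire curve in $X\setminus D$ is Zariski dense once $r>2m\min(m,q)$. Levin conjectures that $r>2m$ suffices [L, Conjectures 5.2A and 5.2B].

## 5. Divisors without common components

This section is not needed for Theorem 1. Following [CZ2] and [L], we use two filtrations at once.

The hypothesis of Theorem 3 does not pass to subvarieties. So here, like Levin, we use Vojta's refinements. Let $\mathcal B$ be a finite set of bases of the linear forms on $K^d$, and put
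$$\ell_v(z)=\max_{B\in\mathcal B}\sum_{L\in B}\log\frac{\|z\|_v}{|L(z)|_v}.$$

**Theorem** (Vojta [V1, V2]). *There is a finite union of hyperplanes $\mathcal H\subset\mathbb P^{d-1}$, depending only on $\mathcal B$, such that the following holds for every $\delta>0$.*

- *Arithmetic case. For every number field $k\supset K$ and finite set of places $S$, we have $\sum_{v\in S}\ell_v(z)\le(d+\delta)\log H(z)$ for all but finitely many $z\in\mathbb P^{d-1}(k)\setminus\mathcal H$.*
- *Complex case. If $F:\mathbb C\to\mathbb C^d\setminus\{0\}$ is holomorphic and defines an entire curve in $\mathbb P^{d-1}$ not contained in $\mathcal H$, then $\langle\ell(F)\rangle_\rho\le(d+\delta)\langle\log\|F\|\rangle_\rho$ outside a set of finite measure.*

*Proof of Theorem 3.* Take $\Phi_i$ and $Z_i$ as in §4, and choose a nonconstant coordinate $x_i$ of each $\Phi_i$. Apply Lemma 4 with $\mu=m$. Put $s_i=0$ if $n_i=0$, and define $N$, $\varepsilon$ and $\varphi$ as in §3.

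**Bases.** For $i\ne l$ there is a basis $B_{il}$ of $V$ containing a basis of every $W_{i,j}$ and every $W_{l,j}$. To see this, take ordered bases $(u_a)$ and $(w_b)$ such that the members of the first and second filtration, respectively, are spanned by initial segments. Subtract from each $u_a$ a combination of earlier ones, so that the last $w_b$ occurring in $u_a$ is different for different $a$. This preserves the spans of the initial segments of $(u_a)$. The span of $w_1,\dots,w_b$ now contains exactly $b$ of the $u_a$, as required.

Let $\mathcal B=\{B_{il}\}$, and let $\Pi_{il}$ be the product of the elements of $B_{il}$.

**The local inequality.** Work on the normalization $X'$ of $X$. It is finite over $X$, so the pullbacks of the $D_i$ still share no component. Let $E_i$ be the polar Weil divisor of $x_i$ on $X'$, and put $E=\sum n_iE_i$.

Every nonzero $g\in V$ satisfies $\operatorname{div}g\ge-E$. If $g\in W_{i,j}$, applying this also to $gx_i^j$ gives $\operatorname{div}g\ge-E+jE_i$. Since $E_i$ and $E_l$ share no component,
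$$\operatorname{div}\Pi_{il}\ge-dE+s_iE_i+s_lE_l.$$

Given a point $Q$ of $X'$, choose a set $I=\{i_1,\dots,i_m\}$ of $m$ indices containing every $i$ with $Q\in\operatorname{Supp}E_i$. Put $\Pi=\Pi_{i_1i_2}\Pi_{i_2i_3}\cdots\Pi_{i_mi_1}$, a product of $m$ factors. By (1), near $Q$ we have
$$\operatorname{div}\Pi\ge\sum_{i\in I}(2s_i-mn_id)E_i\ge\frac1NE.$$
By normality, each $\Pi^N\varphi_j$ is regular at $Q$. So $\|\varphi\|\min_{i\ne l}|\Pi_{il}|^{mN}$ is bounded near $Q$. By compactness, (3) holds on the normal locus of $X\setminus D$. This is valid over $\mathbb C$, or at any place of any number field $k\supset K$.

**Conclusion.** Regard the elements of $V$ as linear forms in $\varphi$. Then (3) says that
$$\ell_v(\varphi)\ge(d+\varepsilon)\log\|\varphi\|_v-O(1).$$
Let $Z_x\subsetneq X$ be the union of the non-normal locus and the closure of $\varphi^{-1}(\mathcal H)$. It is independent of $k$ and $S$. Apply Vojta's theorem with $\delta=\varepsilon/2$. If $R$ is integral, then $H(\varphi)$ is bounded on $R\setminus Z_x$, so $\varphi$ takes finitely many values there. Likewise, $\varphi$ is constant on each entire curve in $X\setminus D$ not contained in $Z_x$. Since $V$ contains some $x_i$, these conclusions also hold for that $x_i$.

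Let $Z$ be the union of the $Z_i$ and of the sets $Z_x$ for the finitely many choices of $x=(x_1,\dots,x_r)$. Suppose $R\setminus Z$ is infinite, or an entire curve in $X\setminus D$ is not contained in $Z$. By injectivity, *every* $\Phi_i$ has a coordinate $x_i$ taking infinitely many values on that set or curve. For this choice of $x$, that contradicts the previous paragraph. $\blacksquare$
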